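\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{Colouring powers of star-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What becomes of the Erd\H{o}s--Ne\v{s}et\v{r}il problem beyond claw-free graphs? For every $r$, we determine up to a constant factor the largest chromatic number of the square of a $K_{1,r}$-free graph with clique number $\omega$. It is a product of two Ramsey numbers, of order $\omega^3/\log\omega$ for $r=4$ and $\omega^4/\log^2\omega$ for $r=5$. We give corresponding bounds for all powers. We also solve the problem asymptotically for line graphs of hypergraphs of large uniformity, at every distance: the greedy bound is asymptotically attained. Hence the constant-factor saving that Molloy and Reed obtained for the strong chromatic index, which we extend to every fixed uniformity, must vanish as the uniformity grows.
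\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a $K_{1,r}$-free graph, meaning that no vertex has $r$ pairwise non-adjacent neighbours. The power $G^t$ joins two distinct vertices whenever their distance in $G$ is at most $t$. We study the largest value $\chi_{r,t}(\omega)$ of the chromatic number $\chi(G^t)$ over all such $G$ with clique number at most $\omega$. Write $R(s,k)$ for the least $n$ such that every graph on $n$ vertices has a stable set of size $s$ or a clique of size $k$. Our main theorem gives the order of magnitude for squares, whichever star is excluded.

\begin{theorem}\label{thm:main}
For every fixed $r\ge3$,
\[
\chi_{r,2}(\omega)=\Theta\Big(\max_{1\le a\le r-2}R(a+1,\omega+1)\,R(r-a,\omega+1)\Big).
\]
In particular, $\chi_{4,2}(\omega)=\Theta(\omega^3/\log\omega)$ and $\chi_{5,2}(\omega)=\Theta(\omega^4/\log^2\omega)$.
\end{theorem}

\noindent
For $r\ge4$ we know of no earlier upper bound other than the one from counting induced two-edge paths. That count has order $R(r,\omega)R(r-1,\omega)$, which is $\omega^{5-o(1)}$ for $r=4$ by~\cite{MaVe24}.

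The subject goes back to Erd\H{o}s and Ne\v{s}et\v{r}il, cf.~\cite{Erd88}. If $F$ is a graph of maximum degree $\Delta$, then the square of its line graph $L(F)$ can be coloured greedily with $2\Delta^2$ colours. They asked whether the factor $2$ can be lowered, and conjectured that $5/4$ is correct. Molloy and Reed~\cite{MoRe97} answered the question. After a series of improvements, see e.g.~\cite{HJK22}, Cheng and Wang~\cite{ChWa26} have now given a computer-assisted proof of the conjecture for $\Delta\ge1275$. Its clique relaxation, also for multigraphs, is due to Lu, Qiao, Ying and Song~\cite{LQYS26}. Higher powers of line graphs are treated in~\cite{KaKa14,CCJK22}.

De Joannis de Verclos, Kang and Pastor~\cite{JKP19} carried the problem over to claw-free graphs, the case $r=3$. They proved that $\chi_{3,2}(\omega)\le(2-\eps)\omega^2$ by a reduction to line graphs of multigraphs, and conjectured that $5/4$ is again the right constant; see also~\cite{CaKa16}. We do not settle that conjecture, nor improve the constant for $r=3$. Our concern is with what happens for larger stars, where Theorem~\ref{thm:main} shows that the picture is different. Line graphs of $(r-1)$-uniform hypergraphs are $K_{1,r}$-free, but their squares need only $O(\omega^2)$ colours, so for $r\ge4$ they are far from extremal. One feature of line graphs of graphs does survive: in our examples each vertex lies in at most two dense blocks. These blocks, however, are Ramsey graphs instead of cliques.

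The same structure governs higher powers. For $r\ge3$ and $t\ge2$, call a sequence $(a_1,\dots,a_t)$ of positive integers \emph{admissible} if $a_j+a_{j+1}\le r-1$ for all $j<t$. Define
\[
M_{r,t}(\omega)=\max\prod_{j=1}^t R(a_j+1,\omega+1),
\]
where the maximum is over admissible sequences. Theorem~\ref{thm:main} rests on the next two results.

\begin{theorem}\label{thm:upper}
Let $r\ge3$ and $t,\omega\ge2$. In a $K_{1,r}$-free graph with clique number at most $\omega$, every ball of radius $t$ has at most $2(4r^3)^tM_{r,t}(\omega)$ vertices.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $r\ge3$ and $\omega\ge2$. Then $\chi_{r,2}(\omega)\ge2^{-r-1}M_{r,2}(\omega)$, and $\chi_{r,t}(\omega)\ge2^{-t}r^{-1}M_{r,t}(\lfloor\omega/2\rfloor)$ for every $t\ge3$.
\end{theorem}

\noindent
For $t\ge3$, the two bounds agree up to a constant factor provided that halving $\omega$ changes the relevant Ramsey numbers by only a constant factor. This gives, for instance, the following.

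\begin{corollary}\label{cor:explicit}
For every fixed $t\ge2$, we have $\chi_{4,t}(\omega)=\Theta(\omega^{\lceil3t/2\rceil}/(\log\omega)^{\lceil t/2\rceil})$. If $t$ is even, then also $\chi_{5,t}(\omega)=\Theta(\omega^{2t}/(\log\omega)^t)$.
\end{corollary}

For line graphs of hypergraphs, the question is instead the leading constant. If $F$ is $k$-uniform with maximum degree at most $\Delta$, then $L(F)$ has maximum degree at most $k(\Delta-1)$. Greedy colouring therefore gives $\chi(L(F)^t)\le(k\Delta)^t$. For large $k$ this cannot be improved asymptotically, at any distance.

\begin{theorem}\label{thm:hyper}
Let $t\ge2$ and $\eps>0$. If $k$ is large enough, and $\Delta$ is large enough in terms of $k$, then there is a $k$-uniform hypergraph of maximum degree at most $\Delta$, with at least $(1-\eps)(k\Delta)^t$ edges, whose line graph has diameter at most $t$ and clique number at most $\Delta$.
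\end{theorem}

\noindent
Thus, among graphs $G$ in which each neighbourhood is covered by $k$ cliques, the bound $\chi(G^t)\le(k\,\omega(G))^t$ is asymptotically sharp as $k\to\infty$. The case $k=2$ of this class, the quasi-line graphs, is the intermediate step in~\cite{JKP19}. Our construction starts from the flag geometry with which Cames van Batenburg and Korsky~\cite{CaKo26} approach the Moore bound, and adds a linear blow-up that frees the degree from the uniformity.

For $t=2$, a closer count gives the greedy bound $k(k-1)\Delta^2+1$. The hypergraph form of the question of Erd\H{o}s and Ne\v{s}et\v{r}il is whether this can be beaten by a constant factor. Theorem~\ref{thm:hyper} shows that no single factor works for all $k$. For each separate $k$, the method of Molloy and Reed gives a positive answer.

\begin{proposition}\label{prop:saving}
Let $k\ge2$ and let $\Delta$ be large enough in terms of $k$. Every $k$-uniform hypergraph $F$ of maximum degree at most $\Delta$, possibly with repeated edges, satisfies $\chi(L(F)^2)\le(1-2^{-17}k^{-4})\,k(k-1)\Delta^2$.
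\end{proposition}

\subsection{Plan of the paper}

The next subsection contains the notation and one simple lemma. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} by a weighted count of shortest paths, and Section~\ref{sec:lower} gives the constructions for Theorem~\ref{thm:lower}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit} in Section~\ref{sec:main}. The two hypergraph results are proved in Section~\ref{sec:hyper}.

\subsection{Notation and preliminaries}

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$. A \emph{geodesic} is a shortest path between its ends. The \emph{join} of two graphs is their disjoint union together with all edges between them. The line graph of a hypergraph has the edges as its vertices, two being adjacent when they intersect.

Until the end of Section~\ref{sec:upper}, fix $r\ge3$, $\omega\ge2$ and a $K_{1,r}$-free graph $G$ with clique number at most $\omega$. Put $R_i=R(i+1,\omega+1)$. Any $R_i$ vertices of $G$ then include a stable set of size $i+1$. The sequence $(R_i)$ is non-decreasing, with $R_0=1$ and $R_1=\omega+1$. Iterating the Erd\H{o}s--Szekeres inequality $R(s+1,k)\le R(s+1,k-1)+R(s,k)$ from~\cite{ErSz35} gives
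\begin{equation}\label{eq:ES}
R_{i+1}\le R_1R_i.
\end{equation}

For an edge $uv$, let $c(uv)=|N[u]\cap N[v]|$. A closed neighbourhood contains no stable set of size $r$, so $2\le c(uv)\le|N[v]|<R_{r-1}$. The \emph{type} of $uv$ is the unique $i\in\{1,\dots,r-1\}$ such that
\[
2R_{i-1}\le c(uv)<2R_i.
\]

\begin{lemma}\label{lem:CW}
Every vertex $v$ satisfies $\sum_{u\in N(v)}1/c(uv)\le r$. In particular, $v$ is incident with at most $2rR_i$ edges of type $i$.
\end{lemma}
\begin{proof}
By the Caro--Wei bound~\cite{Car79,Wei81}, every graph $H$ has a stable set of size at least $\sum_u1/(\deg_H(u)+1)$. Apply this to $H=G[N(v)]$, in which $u$ has degree $c(uv)-2$.
\end{proof}

\section{Balls in star-free graphs}\label{sec:upper}

This section is devoted to Theorem~\ref{thm:upper}.

Call an induced path $vuw$ \emph{thick} if $v$ and $w$ have at least $c(uv)/(2r)$ common neighbours, and \emph{thin} otherwise. The definition depends on the direction of the path. A vertex may have many edges of high type, but such edges have few thin continuations.

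\begin{lemma}\label{lem:thin}
Let $vu$ be an edge of type $i$.
\begin{enumerate}
\item\label{it:all} Fewer than $R_{r-2}$ vertices $w$ make $vuw$ an induced path.
\item\label{it:thin} Fewer than $R_{r-1-i}$ vertices $w$ make $vuw$ a thin induced path.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{it:all}, a stable set of $r-1$ such vertices, together with $v$, would give an induced $K_{1,r}$ centred at $u$.

If~\ref{it:thin} fails, then there is a stable set $I$ of $r-i\ge1$ vertices $w$ with $vuw$ thin. Let $X=N[u]\cap N[v]$, which is disjoint from $I$. Each $w\in I$ is non-adjacent to $v$, so its neighbours in $X$ are common neighbours of $v$ and $w$. There are fewer than $|X|/(2r)$ of these. Hence at least $|X|/2\ge R_{i-1}$ vertices of $X$ have no neighbour in $I$. They all lie in $N(u)$, since $u$ is not among them, and they include a stable set of size $i$. Its union with $I$ is a stable set of size $r$ in $N(u)$, a contradiction.
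\end{proof}

Thick paths need not be rare. However, their ends are joined by many other paths, and we use this to discount them.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a vertex $x_0$. We first show that, for each $t\ge2$, at most $(4r^3)^tM_{r,t}(\omega)$ vertices are at distance exactly $t$ from $x_0$. If $g(x)$ denotes the number of geodesics from $x_0$ to $x$, then the number of these vertices equals
\begin{equation}\label{eq:sum}
\sum_{x_0x_1\cdots x_t}\frac1{g(x_t)},
\end{equation}
where the sum is over all geodesics of length $t$ starting at $x_0$.

The \emph{pattern} of such a geodesic records the type $a_j$ of each edge $x_{j-1}x_j$, and the set $K$ of those $j\in\{1,\dots,t-1\}$ for which $x_{j-1}x_jx_{j+1}$ is thick. There are at most $(2r)^t$ patterns. Fix one that occurs.

Define $J\subseteq K$ by examining $j=t-1,\dots,1$ in turn, and putting $j$ in $J$ if $j\in K$ and $j+1\notin J$. Then $J$ contains no two consecutive integers, and for every $j\in K$ it contains $j$ or $j+1$. In a geodesic with our pattern, we may independently replace each $x_j$ with $j\in J$ by any common neighbour of $x_{j-1}$ and $x_{j+1}$. The result is a walk of length $t$ with the same ends, and hence a geodesic. Therefore
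\begin{equation}\label{eq:discount}
\frac1{g(x_t)}\le\prod_{j\in J}\frac{2r}{c(x_{j-1}x_j)}.
\end{equation}

Set $b_j=0$ for $j\in J$. For $j\in\{1,\dots,t\}\setminus J$, set
\[
b_j=\begin{cases}
a_1&\text{if $j=1$},\\
\min\{a_j,r-2\}&\text{if $j\ge2$ and $j-1\in K$},\\
\min\{a_j,r-1-a_{j-1}\}&\text{if $j\ge2$ and $j-1\notin K$}.
\end{cases}
\]
Suppose that $x_0,\dots,x_{j-1}$ are given, and consider the choices of $x_j$ consistent with the pattern. If $j\notin J$, there are at most $2rR_{b_j}$ of them, by Lemmas~\ref{lem:CW} and~\ref{lem:thin}. If $j\in J$, the sum of $2r/c(x_{j-1}x_j)$ over them is at most $2r^2=2r^2R_{b_j}$, by Lemma~\ref{lem:CW}. Sum~\eqref{eq:discount} over $x_t$, then over $x_{t-1}$, and so on. This shows that our pattern contributes at most
\[
(2r^2)^t\prod_{j=1}^tR_{b_j}
\]
to~\eqref{eq:sum}.

It remains to bound the product by $M_{r,t}(\omega)$. We have $b_1\le r-1$, and $b_j\le r-2$ for $j\ge2$. Moreover, $b_j+b_{j+1}\le r-1$ for all $j<t$. Indeed, if $j\in K$, then one of the two terms is zero, while if $j\notin K$, then $b_j\le a_j$ and $b_{j+1}\le r-1-a_j$.

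If $b_1=r-1$, then $b_2=0$, and we replace $(b_1,b_2)$ by $(r-2,1)$. By~\eqref{eq:ES} the product does not decrease, and consecutive terms still sum to at most $r-1$. Now every term is at most $r-2$. Raising each zero to one therefore produces an admissible sequence, again without decreasing the product. This proves the bound for distance exactly $t$.

Finally, $|N[x_0]|<R_{r-1}\le M_{r,2}(\omega)$ by~\eqref{eq:ES}. Appending ones to an admissible sequence keeps it admissible, so $M_{r,s}(\omega)\le M_{r,t}(\omega)$ for $2\le s\le t$. The ball of radius $t$ about $x_0$ thus has at most
\[
\Big(1+\sum_{s=2}^t(4r^3)^s\Big)M_{r,t}(\omega)\le2(4r^3)^tM_{r,t}(\omega)
\]
vertices.
\end{proof}

\section{From Ramsey graphs to star-free graphs}\label{sec:lower}

Here we establish Theorem~\ref{thm:lower}. Squares are handled by a Cartesian product. For higher powers we use the familiar butterfly arrangement, in which a word is rewritten one letter at a time, and insert a Ramsey graph at each step.

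\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $t=2$, and let $(a_1,a_2)$ attain $M_{r,2}(\omega)$. For $j\in\{1,2\}$, take a graph $H_j$ on $R(a_j+1,\omega+1)-1$ vertices with stability number at most $a_j$ and clique number at most $\omega$. Let $G$ be the Cartesian product of $H_1$ and $H_2$. It has at least $M_{r,2}(\omega)/4$ vertices and clique number at most $\omega$. Each neighbourhood is contained in the union of a copy of $H_1$ and a copy of $H_2$, so $G$ is $K_{1,r}$-free.

If two vertices are at distance more than two in $G$, then for some $j$ their $j$th coordinates are distinct and non-adjacent in $H_j$. Colour each pair in a stable set of $G^2$ by such an index $j$. No $a_j+1$ vertices have all their pairs coloured $j$, so the set has fewer than $R(a_1+1,a_2+1)\le2^{r-1}$ elements. Thus $\chi(G^2)\ge2^{-r-1}M_{r,2}(\omega)$.

Now let $t\ge3$ and $h=\lfloor\omega/2\rfloor$, and let $(a_1,\dots,a_t)$ attain $M_{r,t}(h)$. If $t$ is even, we may take this sequence to repeat an optimal pair, so that also $a_t+a_1\le r-1$. If $t=2m-1$, we may take it to be a palindrome. Indeed, $(a_1,\dots,a_m,\dots,a_1)$ and $(a_t,\dots,a_m,\dots,a_t)$ are both admissible, and the geometric mean of their values is the value of the original sequence.

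Choose a graph $H_j$, depending only on $a_j$, with $R(a_j+1,h+1)-1$ vertices, stability number at most $a_j$ and clique number at most $h$. Let $X=V(H_1)\times\dots\times V(H_t)$, so that $|X|\ge2^{-t}M_{r,t}(h)$. A \emph{$j$-line} is a maximal set of words in $X$ that agree outside coordinate $j$. Each $j$-line carries a natural copy of $H_j$. We define $G$ as a union of subgraphs called \emph{blocks}.

\paragraph{Even $t$.}
The vertex set is $\mathbb Z_t\times X$. For each $j\in\{1,\dots,t\}$ and each $j$-line $\ell$, there is a block \emph{of kind $j$}. It is the join of the copies of $H_j$ on $\{j-1\}\times\ell$ and $\{j\}\times\ell$.

A step from layer $j-1$ to layer $j$ can change the $j$th letter arbitrarily. Hence $(0,x)$ reaches $(0,y)$ in $t$ steps for all $x,y\in X$, and so $\chi(G^t)\ge|X|$.

\paragraph{Odd $t=2m-1$.}
The vertex set is $\{0,\dots,m-1\}\times X$. Blocks of kinds $1,\dots,m-1$ are defined as before. For an $m$-line $\ell$, let $\bar\ell$ be the $m$-line obtained by reversing its words. Each unordered pair $\{\ell,\bar\ell\}$ gives a block of kind $m$ on $\{m-1\}\times(\ell\cup\bar\ell)$. This is the join of the two copies of $H_m$ if $\ell\ne\bar\ell$, and the single copy otherwise.

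In $m-1$ steps, $(0,x)$ and $(0,y)$ reach the vertices of layer $m-1$ with words
\[
(y_t,\dots,y_{m+1},x_m,x_{m+1},\dots,x_t)\quad\text{and}\quad(x_t,\dots,x_{m+1},y_m,y_{m+1},\dots,y_t),
\]
respectively. These lie on $m$-lines that are reverses of each other. So the two vertices are equal or adjacent, except possibly when $x_m$ and $y_m$ are distinct and non-adjacent in $H_m$. It follows that a stable set of $G^t$ has at most $a_m<r$ vertices in layer $0$, and so $\chi(G^t)\ge|X|/r$.

\medskip
We check that $G$ belongs to the required class in both cases. A block of kind $j$ has stability number at most $a_j$. Every vertex lies in at most two blocks, and if in two, then their kinds are consecutive (cyclically when $t$ is even). Hence $G$ is $K_{1,r}$-free.

Two distinct blocks share at most one vertex. For blocks of kinds $j$ and $j+1$, the common vertices lie in layer $j$, where a $j$-line meets a $(j+1)$-line at most once. When $t$ is odd, we must also consider words $x\in\ell$ and $x'\in\bar\ell$ that agree outside coordinate $m-1$. These satisfy $x'_{m-1}=x_{m+1}=x'_{m+1}=x_{m-1}$, and so are equal.

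Intersecting blocks have kinds of opposite parity, so no three blocks intersect pairwise. Consequently all edges of a triangle belong to one block, and the same then holds for every clique. Thus $G$ has clique number at most $2h\le\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Greedy colouring of $G^t$ needs no more colours than there are vertices in the largest ball of radius $t$ in $G$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore give
\[
2^{-r-1}M_{r,2}(\omega)\le\chi_{r,2}(\omega)\le32r^6M_{r,2}(\omega).
\]
By monotonicity, $M_{r,2}(\omega)$ is attained by a pair $(a,r-1-a)$, which yields the general formula.

For the explicit values, we use $R(2,k)=k$, together with $R(3,k)=\Theta(k^2/\log k)$ and $R(4,k)=O(k^3/\log^2k)$. The upper bounds here are due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, and the lower bound to Kim~\cite{Kim95}. For $r=4$, the pair $(2,1)$ is optimal and has value $\Theta(\omega^3/\log\omega)$. For $r=5$, the pair $(2,2)$ has value $\Theta(\omega^4/\log^2\omega)$, and the pair $(3,1)$ has value $O(\omega^4/\log^2\omega)$.
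\qed

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
For $r=4$, an admissible sequence consists of ones and twos, with no consecutive twos. So $(2,1,2,1,\dots)$ is optimal. For even $t$, we have $M_{5,t}=M_{5,2}^{t/2}$. The estimates above show that these quantities have the stated orders, both at $\omega$ and at $\lfloor\omega/2\rfloor$. Now apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\section{Line graphs of hypergraphs}\label{sec:hyper}

We turn to Theorem~\ref{thm:hyper} and Proposition~\ref{prop:saving}.

Let $q$ be a prime and consider complete flags $V_1\subset\dots\subset V_{2t}$ of subspaces of $\F_q^{2t+1}$, where $\dim V_i=i$. Call $(V_1,V_3,\dots,V_{2t-1})$ an \emph{odd flag} and $(V_2,V_4,\dots,V_{2t})$ an \emph{even flag}. An odd and an even flag are \emph{incident} if together they form a complete flag. This geometry and the sorting argument below come from~\cite{CaKo26}; we supply the short proof.

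\begin{lemma}\label{lem:flags}
Let $\rho=(q+1)^t$. Every odd or even flag is incident with exactly $\rho$ flags of the other parity, and there are at least $q^{t(2t+1)}/\rho$ odd flags. Any two odd flags are the ends of a sequence $P_0,\dots,P_s$ of odd flags, with $s\le t$, in which consecutive terms are incident with a common even flag.
\end{lemma}
\begin{proof}
To complete an odd or even flag we choose $t$ subspaces independently. Each lies between two given subspaces whose dimensions differ by two, so there are $q+1$ choices for each. The number of complete flags is $\prod_{i=1}^{2t+1}(q^i-1)/(q-1)\ge q^{t(2t+1)}$. This proves the counts.

By the Bruhat decomposition, any two complete flags arise from two orderings of one basis, by taking spans of initial segments. Odd--even transposition sort~\cite[Section~5.3.4]{Knu98} transforms any ordering of $2t+1$ objects into any other in $2t+1$ rounds. Each round swaps some pairs of positions $(i,i+1)$ with $i$ of one parity, and the parity alternates between rounds. By reflecting the positions if necessary, we may start with $i$ even. A swap of positions $i$ and $i+1$ alters only $V_i$. So $t+1$ of the rounds preserve the odd flag, and the other $t$ preserve the even flag. This gives the sequence.
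\end{proof}

Viewing the odd flags as edges gives a $\rho$-uniform hypergraph of degree $\rho$. The following blow-up multiplies its degree by $p$ and its number of edges by $p^t$. The uniformity is unchanged, and the line graph still has diameter at most $t$.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $q$ be the largest prime with $\rho=(q+1)^t\le k$, and let $p$ be the largest prime with $\rho p\le\Delta$. As $\Delta$ is large, we can assign distinct elements $\lambda_B\in\F_p$ to the even flags $B$. Put
\[
d_B=(1,\lambda_B,\dots,\lambda_B^{t-1})\in\F_p^t.
\]
By the Vandermonde determinant, any $t$ of these vectors form a basis.

The vertices of our hypergraph are the pairs $(B,\ell)$, where $B$ is an even flag and $\ell$ is an affine line of $\F_p^t$ with direction $d_B$. For each odd flag $P$ and each $z\in\F_p^t$, there is an edge
\[
e(P,z)=\{(B,\,z+\F_pd_B)\mid B\text{ is incident with }P\}.
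\]
These edges are distinct, since an odd flag is determined by its incident even flags, and $z$ by two of the lines through it. Every edge has size $\rho$, and every vertex has degree $\rho p\le\Delta$. Adding $k-\rho$ new vertices of degree one to each edge makes the hypergraph $k$-uniform and does not alter its line graph. We ignore these vertices from now on.

By Lemma~\ref{lem:flags}, the number of edges is at least
\[
\frac{q^{t(2t+1)}p^t}{\rho}=\Big(\frac q{q+1}\Big)^{t(2t+1)}\Big(\frac\rho k\Big)^t\Big(\frac{\rho p}\Delta\Big)^t(k\Delta)^t.
\]
By the prime number theorem, the first two factors on the right tend to $1$ as $k\to\infty$. For fixed $k$, the third tends to $1$ as $\Delta\to\infty$. So there are enough edges.

For the diameter, consider $e(P,z)$ and $e(P',z')$. Take a shortest sequence $P=P_0,\dots,P_s=P'$ as in Lemma~\ref{lem:flags}, and let $B_i$ be incident with $P_{i-1}$ and $P_i$. By minimality, $B_1,\dots,B_s$ are distinct. Since $\rho\ge t$, we can choose $B_{s+1},\dots,B_t$ incident with $P'$ so that all $t$ even flags are distinct. Put $P_i=P'$ for $i>s$. Write $z'-z=\sum_{i=1}^tc_id_{B_i}$, and let $z_j=z+\sum_{i\le j}c_id_{B_i}$. Then $e(P_{j-1},z_{j-1})$ and $e(P_j,z_j)$ both contain the vertex $(B_j,z_j+\F_pd_{B_j})$. Hence the two given edges are at distance at most $t$ in the line graph.

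For the clique number, note that two distinct vertices lie in at most $\rho$ common edges. Indeed, their lines are distinct and so share at most one point $z$, and there are at most $\rho$ choices of $P$. Consider a family of pairwise intersecting edges. If its members have a common vertex, then there are at most $\Delta$ of them. Otherwise, fix a member $e$, and for each $u\in e$ fix a member $e_u$ avoiding $u$. Every member contains some $u\in e$ and some vertex of $e_u$. So there are at most $\rho^3\le\Delta$ members.
\end{proof}

For Proposition~\ref{prop:saving} we need a quantitative form of the colouring lemma of Molloy and Reed~\cite{MoRe97}. The following is a weakening of the main theorem of~\cite{HJK22}.

\begin{lemma}[Hurley, de Joannis de Verclos and Kang~\cite{HJK22}]\label{lem:sparse}
Let $0<\sigma\le1$, and let $N$ be large enough in terms of $\sigma$. If a graph has maximum degree at most $N$ and each neighbourhood spans at most $(1-\sigma)\binom N2$ edges, then its chromatic number is at most $(1-\sigma/4)N$.
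\end{lemma}

As in~\cite{MoRe97,JKP19}, we verify the sparsity hypothesis by counting four-cycles.

\begin{proof}[Proof of Proposition~\ref{prop:saving}]
We may assume that $F$ is $\Delta$-regular. If it is not, take $k$ disjoint copies, add an edge through the $k$ copies of each vertex of degree less than $\Delta$, and repeat.

For distinct vertices $u$ and $u'$, let $A(u,u')$ be the number of edges containing both, and put $A(u,u)=0$. For edges $f$ and $h$, let
\[
W(f,h)=\sum_{u\in f}\sum_{u'\in h}A(u,u').
\]
With $N=k(k-1)\Delta^2$, we have $\sum_hW(f,h)=N$ for every $f$. Also $W(f,h)\ge1$ whenever $f$ and $h$ are adjacent in $L(F)^2$. So $L(F)^2$ has maximum degree at most $N$.

Set $\sigma=2^{-14}k^{-4}$. Suppose that some neighbourhood $S$ in $L(F)^2$ contains more than $(1-\sigma)N^2$ ordered adjacent pairs. Let $d(u)$ be the number of edges of $S$ containing $u$. Since $\sum_{f\in S}\sum_hW(f,h)\le N^2$, at most $\sigma N^2$ ordered pairs $(f,h)\in S^2$ have $W(f,h)\ge2$, and
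\begin{equation}\label{eq:leak}
\sum_{u,u'}d(u)A(u,u')(\Delta-d(u'))=\sum_{f\in S}\sum_{h\notin S}W(f,h)\le\sigma N^2.
\end{equation}

Let $T=\{u\mid d(u)\ge7\Delta/8\}$, so that $|T|\le2kN/\Delta$. For $u'\notin T$ we have $d(u')\le7(\Delta-d(u'))$. By~\eqref{eq:leak} and symmetry, the terms of $\sum_{u,u'}d(u)A(u,u')d(u')$ with $u\notin T$ or $u'\notin T$ sum to at most $14\sigma N^2$. Therefore at least $(1-15\sigma)N^2\ge N^2/2$ pairs $(f,h)\in S^2$ have $A(u,u')>0$ for some $u\in f\cap T$ and $u'\in h\cap T$.

Each $(u,u')$ serves at most $\Delta^2$ pairs $(f,h)$. So at least $N^2/(2\Delta^2)$ ordered pairs of distinct vertices of $T$ lie in a common edge. At most $|T|(k-1)\Delta/8\le N^2/(4\Delta^2)$ of them lie in an edge outside $S$. Let $\Gamma$ be the graph on $T$ that joins two vertices when some edge of $S$ contains both. Its average degree is at least
\[
\frac{N^2}{4\Delta^2|T|}\ge\frac{(k-1)\Delta}8.
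\]

The number of closed four-edge walks in $\Gamma$ is at least the fourth power of its largest eigenvalue, and hence of its average degree. Only $O(\Delta^3)$ of these walks fail to be cycles. Thus, for large $\Delta$, there are at least $2^{-13}(k-1)^4\Delta^4$ labelled four-cycles $u_1u_2u_3u_4$ in $\Gamma$. For each, choose $f,h\in S$ with $u_1,u_2\in f$ and $u_3,u_4\in h$. Then
\[
W(f,h)\ge A(u_2,u_3)+A(u_1,u_4)\ge2.
\]
A given pair $(f,h)$ arises from at most $k^2(k-1)^2$ labelled cycles. So at least $2^{-13}k^{-4}N^2=2\sigma N^2$ pairs in $S^2$ have $W(f,h)\ge2$, a contradiction.

Every neighbourhood in $L(F)^2$ therefore spans at most $(1-\sigma)N^2/2\le(1-\sigma/2)\binom N2$ edges. Lemma~\ref{lem:sparse} gives $\chi(L(F)^2)\le(1-\sigma/8)N$, as required.
\end{proof}

\end{document}
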